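\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\E{\mathbb{E}}
\def\V{\mathcal{V}}\def\one{\mathbf{1}}
\def\tr{\mathrm{tr}\,}\def\diag{\mathrm{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{On Wigner matrices with Haar distributed eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Let $H$ be a real symmetric random matrix of order $N\ge 24$ with independent entries, those above the diagonal having one common law and those on the diagonal another. We prove that the matrix of eigenvectors of $H$ is Haar distributed if and only if $H$ is a shifted and scaled matrix of the Gaussian orthogonal ensemble. No moments and no densities are assumed. The classical theorem of Porter and Rosenzweig (1960) reaches this conclusion under orthogonal invariance, which requires in addition that the eigenvectors be independent of the eigenvalues.

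The statement is false for $N=2$. For entries with positive, continuous and rapidly decreasing densities we prove it for all $N\ge 8$, together with a Hermitian analogue for $N\ge 6$. The remaining small orders are left open.
\end{abstract}

\section{Haar property for Wigner matrices}

Let $\mu$ and $\nu$ be probability measures on $\R$. A symmetric random matrix $H$ of order $N$ is a \emph{Wigner matrix} with laws $(\mu,\nu)$ if the entries $H_{ij}$, $i\le j$, are independent, $H_{ij}\sim\mu$ for $i<j$, and $H_{ii}\sim\nu$. We say that $H$ has the \emph{Haar property} if, possibly on a larger probability space,
\begin{equation}\label{haar}
H=U\Lambda U^T,\qquad \Lambda\ \mbox{diagonal},\qquad U\ \mbox{Haar distributed on } O(N).
\end{equation}
The eigenvalues may be listed in any order and the signs of the eigenvectors may be chosen by any rule, random or not. Nothing is assumed about the joint law of $U$ and $\Lambda$.

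The basic example is the Gaussian orthogonal ensemble (GOE). A large literature, recalled in Section 6, shows that the eigenvectors of other Wigner matrices imitate those of the GOE as $N\to\infty$. Here we ask whether the imitation can be exact: \emph{can a non-Gaussian Wigner matrix have the Haar property?}

The closest earlier result is the theorem of Porter and Rosenzweig (1960), see also Mehta (2004), Ch.~2. It says that an orthogonally invariant matrix with independent entries is Gaussian. Invariance means that \eqref{haar} holds with $U$ \emph{independent} of $\Lambda$. If $H$ has a density $F$, this gives the pointwise equation $F(OHO^T)=F(H)$. The Haar property prescribes only the marginal law of $U$. It gives the integral equation
\begin{equation}\label{main}
p(O):=\int_{\R^N}F\big(O\,\diag(\lambda)\,O^T\big)\,|\Delta(\lambda)|\,d\lambda=\mathrm{const}\qquad\mbox{for almost all } O\in O(N),
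\end{equation}
where $\Delta$ is the Vandermonde determinant. This condition is really weaker: for $N=2$ there are non-Gaussian matrices with the Haar property. We know of no order $N$ for which such matrices had been excluded.

Our first main result excludes them for every $N\ge24$, with no assumption on $\mu$ and $\nu$. We exhibit five Hadamard matrices of order $16$ such that the integrand of \eqref{main} at one of them is the geometric mean of the integrands at the other four. Equality of the five integrals then forces equality of the integrands, and this is a pointwise equation again. The idea of deducing normality from the values of an angular density at a few well chosen points is due to Zinger and Linnik (1964), who studied the studentized residuals of a sample. Our five matrices form a null set, so a large part of the proof consists in showing that densities exist and that a suitable form of \eqref{main} holds at these very points.

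Section 2 states the characterization and derives \eqref{main}. Section 3 gives the counterexample of order $2$. Section 4 contains the proof. Section 5 gives the second main result, on smaller and on complex matrices with regular densities. Section 6 comments on the literature.

\section{Gaussian ensembles and the characterization}

If $\mu=N(0,\sigma^2)$ and $\nu=N(m,2\sigma^2)$ with $\sigma>0$, then $H$ has a density proportional to $\exp\big(-\tr(H-mI)^2/4\sigma^2\big)$. Thus $H$ has the same law as $OHO^T$, where $O$ is Haar distributed and independent of $H$, and the Haar property follows. It holds trivially for $\sigma=0$, when $H=mI$.

More generally, if $\mu$ and $\nu$ have densities $f$ and $g$, then $H$ has the density
$$
F(H)=\prod_i g(H_{ii})\prod_{i<j}f(H_{ij}).
$$
We shall use Weyl's integration formula, see Anderson, Guionnet and Zeitouni (2010), Sec.~4.1. There is a constant $c_N>0$ such that for every Borel function $\Psi\ge0$ on the symmetric matrices of order $N$
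\begin{equation}\label{weyl}
\int\Psi(H)\,dH=c_N\int_{O(N)}\int_{\R^N}\Psi\big(O\,\diag(\lambda)\,O^T\big)\,|\Delta(\lambda)|\,d\lambda\,dO .
\end{equation}

\begin{proposition}\label{Pr:eq}
If $\mu$ and $\nu$ have densities and $H$ has the Haar property, then $p(O)=1/c_N$ for almost all $O$.
\end{proposition}
\begin{proof}
Let $\varphi\ge0$ be a Borel function on $O(N)$ which is invariant under permutations and sign changes of the columns. The spectrum of $H$ is almost surely simple, so $\varphi(U)$ is a function of $H$. By \eqref{weyl},
$$
\int\varphi\,dO=\E\,\varphi(U)=c_N\int\varphi\,p\,dO .
$$
Since $p$ has the same invariance as $\varphi$, the result follows.
\end{proof}

\begin{theorem}\label{Th:main}
Let $N\ge24$ and let $\mu,\nu$ be arbitrary probability measures on $\R$. A Wigner matrix of order $N$ with laws $(\mu,\nu)$ has the Haar property if and only if there exist $m\in\R$ and $\sigma\ge0$ such that
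$$
\mu=N(0,\sigma^2)\qquad\mbox{and}\qquad\nu=N(m,2\sigma^2).
$$
\end{theorem}

The only characterization result used in the proof is the Darmois--Skitovich theorem, see Kagan, Linnik and Rao (1973), Sec.~3.1: if $Z_1,\ldots,Z_k$ are independent, and if $\sum a_iZ_i$ and $\sum b_iZ_i$ are independent with all $a_ib_i\ne0$, then every $Z_i$ is normal.

\section{The exceptional case $N=2$}

Let $\nu$ be the standard Cauchy law and $\mu=\frac12(\delta_{-1}+\delta_1)$. Write
$$
H=\tfrac12(\tr H)\,I+\begin{pmatrix}\xi&\eta\\ \eta&-\xi\end{pmatrix}.
$$
Then $\xi=(H_{11}-H_{22})/2$ is standard Cauchy and $\eta$ is an independent random sign. Therefore the argument $\theta$ of $\xi+i\eta$ is uniform on $(0,2\pi)$. The eigenvectors of $H$ are the columns of the rotation by $\theta/2$. Multiplying them by independent random signs gives a Haar distributed matrix. Thus some restriction on $N$ is needed in Theorem \ref{Th:main}.

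\section{Proof of Theorem \ref{Th:main}}

The direct part was shown in Section 2. From now on $N\ge24$ and $H$ has the Haar property. If $H$ is almost surely scalar, that is, a multiple of $I$, then $\mu=\delta_0$ and $\nu$ is a Dirac measure. This is the case $\sigma=0$, and we exclude it in the sequel.

\subsection{Generic frames and absence of atoms}

Call $W\in O(r)$ \emph{generic} if all its square submatrices are invertible. Each minor is an analytic function which does not vanish identically on either component of $O(r)$, as signed permutation matrices show. So almost every $W$ is generic. The \emph{graph} of a symmetric matrix $M$ has an edge $\{i,j\}$ whenever $i\ne j$ and $M_{ij}\ne0$.

\begin{proposition}\label{Pr:gen}
\begin{enumerate}
\item[(i)] If $W$ is generic, $\Theta$ is diagonal and $M=W\Theta W^T$ is not scalar, then the graph of $M$ is connected.
\item[(ii)] The measure $\mu$ has no atoms.
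\end{enumerate}
\end{proposition}
\begin{proof}
(i) Suppose that $M$ is block diagonal for a partition of the indices into sets of sizes $r_1,r_2\ge1$. An eigenspace of $M$ is spanned by $k$ columns of $W$, where $1\le k<r$. It is the direct sum of its intersections with the two coordinate subspaces. Since $W$ is generic, these intersections have dimensions $k-\min(k,r_2)$ and $k-\min(k,r_1)$. Hence $\min(k,r_1)+\min(k,r_2)=k$, which is impossible for $1\le k<r_1+r_2$.

(ii) Suppose that $\mu(\{0\})>0$. Then with positive probability $H_{1j}=0$ for all $j>1$ while $(H_{ij})_{i,j>1}$ is not scalar. This contradicts (i), because $U$ is almost surely generic.

Suppose that $\mu(\{x\})>0$ with $x\ne0$. Then with positive probability $H=D+x\one\one^T$, where $D$ is diagonal and $\one$ is the vector of ones. Put $s_k=\sum_iU_{ik}$. On this event $(\Lambda_{kk}-D_{ii})U_{ik}=xs_k$, so $s_k(1/U_{1k}-1/U_{2k})$ does not depend on $k$. In particular
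$$
s_1(U_{21}-U_{11})U_{12}U_{22}=s_2(U_{22}-U_{12})U_{11}U_{21}.
$$
The first two columns of $U$ are uniformly distributed on a connected analytic manifold. The relation fails for the columns $(0,1,1,0,\ldots,0)/\sqrt2$ and $(1,1,-1,0,\ldots,0)/\sqrt3$. So it has probability zero, a contradiction.
\end{proof}

\subsection{Fixing fifteen eigenvectors}

Write $N=16+n$, so that $n\ge8$. Let $\V$ be the linear space of matrices
$$
X=\diag(\lambda_1,\ldots,\lambda_{15})\oplus M,
$$
where $M=(M_{jl})_{16\le j,l\le N}$ is symmetric. We put $\lambda_{16}=M_{16,16}$ and
$$
J(X)=\Big|\Delta(\lambda_1,\ldots,\lambda_{15})\prod_{k=1}^{15}\det(M-\lambda_kI)\Big| .
$$
Thus $J(X)>0$ if and only if $\lambda_1,\ldots,\lambda_{15}$ are simple eigenvalues of $X$. The function $J$ is homogeneous of degree
\begin{equation}\label{deg}
d=120+15n\le30n .
\end{equation}
This inequality is the reason for the assumption $N\ge24$.

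We identify $O\in O(16)$ with $O\oplus I_n\in O(N)$. A position $e=(i,j)$, $i\le j$, is called \emph{inner} if $j\le16$, \emph{mixed} if $i\le16<j$, and \emph{outer} if $i>16$. The inner entries of $OXO^T$ are those of $O\,\diag(\lambda_1,\ldots,\lambda_{16})\,O^T$, the mixed ones are $O_{i,16}M_{16,j}$, and the outer ones are $M_{ij}$. To each position we attach two integers:
$$
\begin{array}{c|ccccc}
e&\mbox{inner},\ i<j&\mbox{inner},\ i=j&\mbox{mixed}&\mbox{outer},\ i<j&\mbox{outer},\ i=j\\ \hline
q_e&8&16&16&1&1\\
d_e&15n&15n&30&30&15
\end{array}
$$

Let $K\subset O(n+1)$ be a compact set of positive measure, invariant under permutations and sign changes of the columns. Let $\V_K$ be the closed cone of those $X\in\V$ for which $M=W\Theta W^T$ with $W\in K$ and $\Theta$ diagonal. Suppose that $\mu$ and $\nu$ have densities. By Proposition \ref{Pr:eq} and Fubini's theorem, for almost all $O\in O(N)$ we have $p(O(I_{15}\oplus W))=1/c_N$ for almost all $W$. We integrate over $W\in K$ and apply \eqref{weyl} in order $n+1$. This gives
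\begin{equation}\label{star}
\int_{\V_K}F(OXO^T)\,J(X)\,dX=\kappa_K
\end{equation}
for almost all $O\in O(N)$, where $\kappa_K\in(0,\infty)$ does not depend on $O$.

\subsection{Existence and integrability of the densities}

\begin{proposition}\label{Pr:dens}
The measures $\mu$ and $\nu$ have densities $f$ and $g$. Write $f_e=g$ for diagonal positions and $f_e=f$ for the others. Then for every position $e$
\begin{equation}\label{int}
\int_\R f_e(t)^{q_e}\,(1+|t|)^{d_e}\,dt<\infty .
\end{equation}
\end{proposition}
\begin{proof}
Identify the first $16$ row indices with the group $\Gamma=(\Z/2\Z)^4$. Let $\chi_1,\ldots,\chi_{16}$ be its characters, with $\chi_{16}=1$, and let $O_*\in O(16)$ have the columns $\chi_k/4$. The inner block of $O_*XO_*^T$ has the form $(x_{\gamma+\gamma'})_{\gamma,\gamma'\in\Gamma}$, and
$$
\lambda_k=\sum_{\gamma\in\Gamma}\chi_k(\gamma)\,x_\gamma,\qquad k=1,\ldots,16 .
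$$
The $16$ mixed entries in column $j$ are all equal to $M_{16,j}/4$. So the distinct entries of $O_*XO_*^T$ form a system $(x_\alpha)$ of linear coordinates on $\V$. The coordinate found at position $e$ occupies exactly $q_e$ positions. We write $q_\alpha$, $d_\alpha$ and $\mu_\alpha\in\{\mu,\nu\}$ for the integers and the law attached to these positions. Note that
$$
\sum_\alpha(q_\alpha-1)=15\cdot7+15+15n=d .
$$

\emph{Local bounds.} Fix $\alpha_0$ with $q_{\alpha_0}>1$ and a point $y$ in the support of $\mu_{\alpha_0}$. We first find $X^0\in\V$ with $J(X^0)>0$, with $x_{\alpha_0}=y$, and with each $x_\alpha$ in the support of $\mu_\alpha$. Leave free the coordinates $x_\gamma$, $\gamma\ne0$, other than $x_{\alpha_0}$, and give the remaining coordinates such values. Two distinct characters differ at eight points. Hence for $k\ne l$ there is a free $x_\gamma$ with $\chi_k(\gamma)=-\chi_l(\gamma)$, and $\lambda_k-\lambda_l$ is not constant. Taking $l=16$ we see that, as a function of this coordinate,
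\begin{equation}\label{lead}
M-\lambda_kI=x_\gamma\,\diag(2,1,\ldots,1)+\mathrm{const}.
\end{equation}
Thus $J$ is the modulus of a non-zero polynomial in the free coordinates. The support of $\mu$ is infinite by Proposition \ref{Pr:gen}(ii), so $X^0$ exists.

Choose half-open intervals $I_\alpha$ of a common length $\eta$, centered at the coordinates of $X^0$, such that $J>0$ on the closure of the box $\prod I_\alpha$. Cut each $I_\alpha$ into $k$ cells of length $\varepsilon=\eta/k$. Consider the event that, for each $\alpha$, the $q_\alpha$ entries of $H$ at the positions of $x_\alpha$ lie in one and the same cell of $I_\alpha$. On this event $H$ is within $C\varepsilon$ of some $O_*XO_*^T$ with $X$ in the box; here and below $C$ denotes constants independent of $\varepsilon$. On the box each of $\lambda_1,\ldots,\lambda_{15}$ is uniformly separated from the other eigenvalues. So for small $\varepsilon$ the matrix $H$ has $15$ simple eigenvalues with unit eigenvectors within $C\varepsilon$ of the first $15$ columns of $O_*$.

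Up to sign these eigenvectors are columns of $U$. Any $15$ given columns of $U$ are uniformly distributed on a Stiefel manifold of dimension $15N-120=d$. Hence our event has probability at most $C\varepsilon^d$, that is,
$$
\prod_\alpha\Big(\varepsilon^{1-q_\alpha}\sum_{\mathrm{cells}\ I\subset I_\alpha}\mu_\alpha(I)^{q_\alpha}\Big)\le C .
$$
By H\"older's inequality the factor with index $\alpha$ is at least $\eta^{1-q_\alpha}\mu_\alpha(I_\alpha)^{q_\alpha}>0$. So every factor stays bounded as $k\to\infty$. The factor with index $\alpha_0$ is the integral of the $q_{\alpha_0}$-th power of the histogram of $\mu_{\alpha_0}$ on $I_{\alpha_0}$. By weak compactness, the restriction of $\mu_{\alpha_0}$ to $I_{\alpha_0}$ has a density in $L^{q_{\alpha_0}}$. Since $\alpha_0$ and $y$ were arbitrary, $f$ and $g$ exist and belong to $L^{16}_{\rm loc}$. We fix finite Borel versions.

\emph{Bounds at infinity.} Now \eqref{star} is available. Take $K=O(n+1)$ and a sequence $O_k\to O_*$ in $O(N)$ along which \eqref{star} holds. If linear forms $\ell_k$ on $\V$ converge to $\ell\ne0$, then $f\circ\ell_k\to f\circ\ell$ in $L^1_{\rm loc}(\V)$, and likewise for $g$. Passing to an almost everywhere convergent subsequence and using Fatou's lemma, we get
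$$
\int_\V\prod_\alpha f_\alpha(x_\alpha)^{q_\alpha}\,J(X)\,dX<\infty ,
$$
where $f_\alpha$ is the density of $\mu_\alpha$.

Each of the $15$ polynomials $\det(M-\lambda_kI)$ has degree $2$ in every off-diagonal entry of $M$ and degree $1$ in every outer diagonal entry. It has degree at least $n$ in every $x_\gamma$. For $\chi_k(\gamma)=-1$ this follows from \eqref{lead}. For $\chi_k(\gamma)=1$ the coefficient of $x_\gamma^n$ is the non-zero linear form $\pm(\lambda_{16}-\lambda_k)$. So, for almost all values of the other coordinates, $J$ is the modulus of a polynomial of degree at least $d_\alpha$ in $x_\alpha$. By Fubini's theorem $f_\alpha(t)^{q_\alpha}|t|^{d_\alpha}$ is integrable near infinity. Together with the local bounds this gives \eqref{int}.
\end{proof}

\subsection{Equation \eqref{star} at switched Hadamard matrices}

Call $K$ \emph{admissible} if it is as in Section 4.2 and consists of generic matrices. For large $j$, the set of $W$ all of whose minors have modulus at least $1/j$ is admissible. By \eqref{weyl} the corresponding cones $\V_K$ cover almost all of $\V$. We call $O\in O(16)$ \emph{good} if \eqref{star} holds at $O$ for every admissible $K$. For this it is enough that the left hand side of \eqref{star}, as a function on $O(N)$, be continuous at $O$. The next proposition is our tool for checking continuity.

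\begin{proposition}\label{Pr:cont}
For $e$ in a finite set, let $\ell_e^R$ be a linear form on $\V$ depending continuously on $R\in O(N)$, let $q_e$ be a divisor of $16$, and let $0\le\varphi_e\in L^{q_e}(\R)$. Suppose that there are sets of indices $E_1,\ldots,E_{16}$ such that each $e$ belongs to exactly $16/q_e$ of them, and each family $(\ell_e^I)_{e\in E_j}$ is a basis of the dual of $\V$. Then the map $R\mapsto\prod_e\varphi_e\circ\ell_e^R$ is continuous at $R=I$, with values in $L^1(\V)$.
\end{proposition}
\begin{proof}
The product equals $\prod_{j=1}^{16}\Phi_j\circ T_j^R$, where
$$
T_j^R=(\ell_e^R)_{e\in E_j}\qquad\mbox{and}\qquad\Phi_j=\bigotimes_{e\in E_j}\varphi_e^{q_e/16}\in L^{16}.
$$
The map $T_j^I$ is invertible. Approximating $\Phi_j$ by continuous functions with compact support, we see that $R\mapsto\Phi_j\circ T_j^R$ is continuous at $I$ in $L^{16}(\V)$. H\"older's inequality ends the proof.
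\end{proof}

Let $G=(\Z/2\Z)^2$ and identify the first $16$ row indices with $G\times G$. Let $S$ be the orthogonal matrix of order $4$ with the columns $s_y=\frac12\big((-1)^{x\cdot y}\big)_{x\in G}$, $y\in G$. Fix $y\ne0$ and order the columns of $S\otimes S$ so that the last one is $w=s_0\otimes s_y$. The inner part of $(S\otimes S)X(S\otimes S)^T$ consists of blocks of order $4$. The block $(i,j)\in G\times G$ is $A_{i+j}$, where
$$
A_t=\big(a_t(x+x')\big)_{x,x'\in G},\qquad a_t\in\R^G .
$$
The $16$ numbers $a_t(x)$ are linear coordinates on the space of $(\lambda_1,\ldots,\lambda_{16})$, and
\begin{equation}\label{l16}
\lambda_{16}=\sum_{t,x\in G}(-1)^{x\cdot y}\,a_t(x).
\end{equation}

Consider the reflection $P=I_4-\frac12\one\one^T$. It commutes with every $A_t$, and $PA_t$ is the matrix of the same form built from the vector $Pa_t$. Since $Ps_y=s_y$, formula \eqref{l16} remains true if some of the $a_t$ are replaced by $Pa_t$. For $T\subset G$ define
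$$
O_T=D_T\,(S\otimes S),
$$
where $D_T$ is block diagonal, with $i$-th block $P$ for $i\in T$ and $I_4$ otherwise. The last column of $O_T$ is again $w$. So $O_TXO_T^T$ is obtained from $O_\emptyset XO_\emptyset^T$ by the following rule:
\begin{equation}\label{rule}
\mbox{in the block $(i,j)$, replace $a_{i+j}$ by $Pa_{i+j}$ if exactly one of $i,j$ is in $T$.}
\end{equation}
All other entries are unchanged.

\begin{proposition}\label{Pr:good}
Every $O_T$ is good.
\end{proposition}
\begin{proof}
Let $\ell_e^R(X)$ be the entry of $RO_TXO_T^TR^T$ at position $e$. We construct $E_1,\ldots,E_{16}$ as follows.
\begin{itemize}
\item Each $E_j$ receives all the outer positions, one inner diagonal position, and one mixed position from each of the last $n$ columns. Each inner diagonal or mixed position is used once.
\item For $x\ne0$ the form $a_0(x)$ occupies eight positions. Each $E_j$ receives one of them, and each is used twice.
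\item For $t\ne0$ there are two blocks $(i,i')$ above the diagonal with $i+i'=t$. Each of them contains four forms, the coordinates of $a_t$ or of $Pa_t$, and each form occupies four positions of the block. The sets $E_1,\ldots,E_8$ receive one position for each form of the first block, and $E_9,\ldots,E_{16}$ one for each form of the second. Each position is used twice.
\end{itemize}
Every position $e$ is used $16/q_e$ times, and every $(\ell_e^I)_{e\in E_j}$ is a basis. By \eqref{l16}, $\lambda_{16}$ is a signed sum of the $16$ inner forms of this basis.

Put $\varphi_e(t)=f_e(t)(1+|t|)^{d_e/q_e}$. By \eqref{int}, $\varphi_e\in L^{q_e}$. The integrand of \eqref{star} at $RO_T$ is
$$
\Big(\prod_e\varphi_e(\ell_e^RX)\Big)\,\frac{J(X)}{\omega_R(X)},\qquad\mbox{where}\quad\omega_R(X)=\prod_e\big(1+|\ell_e^RX|\big)^{d_e/q_e}.
$$
The first factor is continuous in $L^1$ at $R=I$ by Proposition \ref{Pr:cont}, and the second is continuous pointwise. It remains to show that $J/\omega_R$ is bounded on $\V_K$, uniformly for $R$ near $I$.

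We claim that for every non-zero $X\in\V_K$ and every $j$
\begin{equation}\label{count}
\sum_{e\in E_j:\ \ell_e^IX\ne0}d_e\ \ge\ 30n .
\end{equation}
There are three cases.
\begin{itemize}
\item If $M$ is not scalar, then its graph has at least $n$ edges by Proposition \ref{Pr:gen}(i). Each edge contributes $30$.
\item If $M$ is a non-zero scalar matrix, then the outer diagonal positions contribute $15n$. Since $\lambda_{16}\ne0$, some inner position contributes another $15n$.
\item If $M=0$, then the inner forms do not all vanish, while their signed sum $\lambda_{16}$ does. So at least two of them are non-zero, and each contributes $15n$.
\end{itemize}
Averaging \eqref{count} over $j$ and using \eqref{deg}, we get
$$
\sum_{e:\ \ell_e^IX\ne0}d_e/q_e\ \ge\ d .
$$
Let $\|X\|=1$. The forms in this sum stay above some $\delta>0$ in modulus for $(X',R)$ near $(X,I)$. Hence $\omega_R(tX')\ge(1+\delta t)^d$ for all $t\ge0$, whereas $J(tX')=t^dJ(X')$. Since $\{X\in\V_K:\|X\|=1\}$ is compact, the required bound follows.
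\end{proof}

\subsection{Computing $f$}

Put $F_T(X)=F(O_TXO_T^T)$, and $\Phi(a)=\prod_{x\in G}f(a(x))^4$ for $a\in\R^G$. Let $t,t',t''$ be the three non-zero elements of $G$, in any order. By \eqref{rule},
\begin{align*}
F_\emptyset&=Q\;\Phi(a_t)^2\,\Phi(a_{t'})^2\,\Phi(a_{t''})^2,\\
F_{\{0,t\}}&=Q\;\Phi(a_t)^2\,\Phi(Pa_{t'})^2\,\Phi(Pa_{t''})^2,\\
F_{\{0\}}&=Q\;\Phi(a_t)\Phi(Pa_t)\;\Phi(a_{t'})\Phi(Pa_{t'})\;\Phi(a_{t''})\Phi(Pa_{t''}),
\end{align*}
where $Q$ depends only on $a_0$ and on the mixed and outer entries. Consequently
\begin{equation}\label{amgm}
F_{\{0\}}=\Big(F_\emptyset\prod_{t\ne0}F_{\{0,t\}}\Big)^{1/4}\le\frac14\Big(F_\emptyset+\sum_{t\ne0}F_{\{0,t\}}\Big).
\end{equation}
By Proposition \ref{Pr:good}, both sides have the same finite integral $\kappa_K$ against $J(X)\,dX$ on $\V_K$, for every admissible $K$. Since $J>0$ almost everywhere, equality holds in \eqref{amgm} almost everywhere on $\V$. Thus $F_\emptyset=F_{\{0,t\}}$ almost everywhere.

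The factor $Q\,\Phi(a_t)^2$ does not involve $a_{t'}$ and $a_{t''}$. It is positive on a set of positive measure, because $\kappa_K>0$. Hence
$$
\Phi(a)^2\,\Phi(b)^2=\Phi(Pa)^2\,\Phi(Pb)^2\qquad\mbox{for almost all } a,b\in\R^G .
$$
As $f\in L^8$ and $P$ is orthogonal, integration in $b$ gives $\Phi(Pa)^2=\Phi(a)^2$ almost everywhere.

Let $Z$ be a vector of four independent variables with density proportional to $f^8$. We have shown that $PZ$ has the same law as $Z$. All entries of $P$ are $\pm\frac12$, so the coordinates of $Z$ are normal by the Darmois--Skitovich theorem. They are centered since $P\one=-\one$. Thus $f^8$, and with it $f$, is proportional to a centered normal density. We conclude that $\mu=N(0,\sigma^2)$ for some $\sigma>0$.

\subsection{Conclusion of the proof}

We now take for $f$ the continuous version of the density. With $h(t)=g(t)\,e^{t^2/4\sigma^2}$ we have
\begin{equation}\label{Fh}
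F(H)=C\,e^{-\tr H^2/4\sigma^2}\prod_{i=1}^Nh(H_{ii}).
\end{equation}

Let us first show that every $O\in O(16)$ without zero entries is good. Let $K$ be admissible and let $\ell_{ij}^R(X)$ be the entries of $ROXO^TR^T$. Suppose that $X\in\V_K$ and that $OXO^T=D$ is diagonal. Then $M$ is diagonal, hence scalar by Proposition \ref{Pr:gen}(i). Also $O_{ik}\lambda_k=D_{ii}O_{ik}$ for $i,k\le16$, so $\lambda_1=\cdots=\lambda_{16}$. Thus $X$ is scalar. Adding a scalar matrix changes neither the cone $\V_K$ nor the off-diagonal forms. By compactness there is $\delta>0$ such that for $R$ near $I$
\begin{equation}\label{coer}
\sum_{i<j}(\ell_{ij}^RX)^2\ge\delta\,\|X^\circ\|^2,\qquad X\in\V_K,
\end{equation}
where $X^\circ$ is the traceless part of $X$.

We apply Proposition \ref{Pr:cont} to two groups of forms. The first consists of the $\ell_{ii}^R$, with $\varphi_e=g$ and with $q_e$ as in the table. The second consists of the forms $\lambda_k-\lambda_{16}$, $k\le15$, and $M_{jl}$, $j<l$. These do not depend on $R$, and we give them $\varphi_e(t)=(1+t^2)^{-1}$ and $q_e=1$. The set $E_j$ consists of $\ell_{jj}^R$ and of all forms with $q_e=1$; at $R=I$ this is a basis. The integrand of \eqref{star} at $RO$ is the resulting product, multiplied by
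$$
C\,J(X)\,\exp\Big(-\frac1{2\sigma^2}\sum_{i<j}(\ell_{ij}^RX)^2\Big)\prod_{\ell\ \mathrm{in\ the\ second\ group}}\big(1+\ell(X)^2\big).
$$
The function $J$ and the forms of the second group depend only on $X^\circ$. By \eqref{coer} this multiplier is therefore bounded on $\V_K$, uniformly for $R$ near $I$. It is also continuous in $R$. So $O$ is good.

Let $S_8$ be an orthogonal matrix of order $8$ with entries $\pm8^{-1/2}$, and let $\rho_\theta$ be the plane rotation by $\theta$. For $\theta_1,\ldots,\theta_8\in\{\pi/6,\pi/4\}$ the matrix
\begin{equation}\label{rot}
O=(\rho_{\theta_1}\oplus\cdots\oplus\rho_{\theta_8})\,(S_8\otimes I_2)
\end{equation}
has no zero entry. The $i$-th diagonal block of order $2$ of $OXO^T$, $i\le 8$, is $\rho_{\theta_i}\diag(m_1,m_2)\rho_{\theta_i}^T$. Here $m_1$ and $m_2$ are the means of the $\lambda_k$, $k\le16$, with odd and with even index. The diagonal of this block is
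$$
(u,v)=\Big(\tfrac{3m_1+m_2}4,\,\tfrac{m_1+3m_2}4\Big)\quad\mbox{if }\theta_i=\tfrac\pi6,\qquad\qquad\Big(\tfrac{u+v}2,\,\tfrac{u+v}2\Big)\quad\mbox{if }\theta_i=\tfrac\pi4 .
$$

Let $F'$, $F''$ and $F'''$ denote $F(OXO^T)$ when all the angles are $\pi/6$, when all are $\pi/4$, and when four are of each kind. By \eqref{Fh},
$$
F'''=\sqrt{F'F''}\le\tfrac12(F'+F'').
$$
All three matrices are good, so $F'=F''$ almost everywhere, exactly as after \eqref{amgm}. The common factor $\prod_{j>16}h(M_{jj})$ is positive on a set of positive measure and does not involve $\lambda_1,\ldots,\lambda_{16}$. Hence $h(u)h(v)=h\big(\frac{u+v}2\big)^2$ for almost all $(u,v)$, that is,
$$
g(u)\,g(v)=g\Big(\frac{u+v}2\Big)^2\,e^{-(u-v)^2/8\sigma^2}.
$$
This says that $H_{11}+H_{22}$ and $H_{11}-H_{22}$ are independent and that the latter has the law $N(0,4\sigma^2)$. By the Darmois--Skitovich theorem $\nu=N(m,2\sigma^2)$ for some $m\in\R$. Theorem \ref{Th:main} is proved.\qed

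\section{Haar property for smaller and for complex matrices}

When the densities are regular, \eqref{main} holds at every point, and smaller configurations than those of Section 4.4 can be used. The argument then covers Hermitian matrices too. For these, $\mu$ is a measure on $\C$, and the Haar property means that $H=U\Lambda U^*$ with $U$ Haar distributed on $U(N)$.

\begin{theorem}\label{Th:small}
Let $H$ be a real Wigner matrix of order $N\ge8$, or a Hermitian one of order $N\ge6$. Assume that $\mu$ and $\nu$ have positive continuous densities $f$ and $g$ which decrease faster than any power. In the Hermitian case $f$ is a density on $\C$, and we assume that $f(\bar z)=f(z)$. If $H$ has the Haar property, then its density is proportional to $\exp\big(-\tr(H-mI)^2/4\sigma^2\big)$ for some $m\in\R$ and $\sigma>0$.
\end{theorem}
\begin{proof}
Formula \eqref{weyl} and Proposition \ref{Pr:eq} hold in the Hermitian case with $U(N)$, $\Delta^2$ and phases in place of $O(N)$, $|\Delta|$ and signs. The density $F$ is continuous and decreases faster than any power of $\|H\|$. So $p$ is continuous, hence constant everywhere. We use only matrices $O\oplus I$ with $O$ of order $8$, $6$ or $4$. The entries outside the leading block then contribute a positive factor which does not depend on $O$. By continuity, equality of integrands almost everywhere is equality everywhere. For a matrix $A$ of order $2$ we now write $\Phi(A)=\prod_{x,y}f(A_{xy})$.

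\emph{The real case.} Let
$$
P=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}
$$
and let $V\in O(2)$ be a matrix of eigenvectors of $P$. The blocks of $(S\otimes V)\,\diag(\lambda)\,(S\otimes V)^T$ are $A_{i+j}$, where $A_t$, $t\in G$, are arbitrary matrices diagonalized by $V$. Define $O_T=D_T(S\otimes V)$ with this $P$. Rule \eqref{rule} and inequality \eqref{amgm} hold with $A_t$ in place of $a_t$. As in Section 4.5 we get $\Phi(A)\Phi(B)=\Phi(PA)\Phi(PB)$ for all $A,B$ diagonalized by $V$. For $A=rI$ and $B=0$ this reads
$$
f(r)^2f(0)^2=f(r\cos\theta)\,f(-r\cos\theta)\,f(r\sin\theta)^2 .
$$
The value $\theta=-\pi/2$ shows that $f$ is even. Then $\psi(s)=\log\big(f(\sqrt s)/f(0)\big)$ is additive and continuous on $[0,\infty)$, hence linear.

\emph{The Hermitian case.} Let $\zeta=e^{2\pi i/3}$, let $b=(\sqrt t\,e^{i\phi},\sqrt{1-t})^T$ with $0\le t\le1$, and put $P=I+(\zeta-1)bb^*$. Then $P$ is unitary and $P^3=I$. Let $V\in U(2)$ diagonalize $P$ and let $S_3$ be the unitary Fourier matrix of order $3$. The matrix $(S_3\otimes V)\,\diag(\lambda)\,(S_3\otimes V)^*$ is block circulant. Its blocks $(0,1)$, $(1,2)$ and $(2,0)$ are equal to one matrix $Z$, which is an arbitrary complex matrix diagonalized by $V$.

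Conjugation by $P^{k_0}\oplus P^{k_1}\oplus P^{k_2}$ leaves the diagonal blocks unchanged. For $k=(0,0,0)$, $(0,2,1)$, $(0,1,2)$ and $(0,0,1)$ the three blocks above become, respectively,
$$
(Z,Z,Z),\qquad(PZ,PZ,PZ),\qquad(P^2Z,P^2Z,P^2Z),\qquad(Z,P^2Z,PZ).
$$
Since $\Phi(A^*)=\Phi(A)$, the fourth integrand is the geometric mean of the first three. All four integrals are equal, so $\Phi(PZ)=\Phi(Z)$. For $Z=zI$ we get
\begin{equation}\label{cx}
f(z)^2f(0)^2=f(zP_{11})\,f(zP_{22})\,f(zP_{12})\,f(zP_{21}).
\end{equation}
Here $P_{11}$ and $P_{22}$ do not depend on $\phi$, while $P_{12}$ and $P_{21}$ equal $(\zeta-1)\sqrt{t(1-t)}\,e^{\pm i\phi}$. Taking $t=\frac12$ we find that $f(ue^{i\phi})f(ue^{-i\phi})=f(u)^2$ for all $u\in\C$ and $\phi\in\R$. So $\phi\mapsto\log f(ue^{i\phi})$ is affine and periodic, and $f$ is radial. Put $\tau=|P_{12}|^2=3t(1-t)$ and define $\psi$ as above. Then \eqref{cx} becomes
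$$
\psi(s)=\psi((1-\tau)s)+\psi(\tau s),\qquad s\ge0,\quad0\le\tau\le\tfrac34 .
$$
Again $\psi$ is additive, hence linear.

In both cases $f(z)$ is proportional to $e^{-|z|^2/2\sigma^2}$, so \eqref{Fh} holds. Replace \eqref{rot} by $(\rho_{\theta_1}\oplus\rho_{\theta_2})(\rho_{\pi/4}\otimes I_2)$ and take $(\theta_1,\theta_2)=(\frac\pi6,\frac\pi6)$, $(\frac\pi4,\frac\pi4)$ and $(\frac\pi6,\frac\pi4)$. The argument following \eqref{rot} gives $\nu=N(m,2\sigma^2)$.
\end{proof}

We have not settled the real case for $3\le N\le23$ without regularity assumptions, nor for $3\le N\le7$ with them. The Hermitian case is proved only under the assumptions of Theorem \ref{Th:small}.

\section{Bibliographical comments}

The comparison of eigenvector matrices with Haar measure goes back at least to Silverstein (1981, 1990), for sample covariance matrices. For Wigner matrices it has developed in two directions: (1) the joint law of finitely many coordinates or projections of eigenvectors, in Tao and Vu (2012), Knowles and Yin (2013), Bourgade and Yau (2017) and Marcinek and Yau (2020); (2) global fluctuations, in Benaych-Georges (2011) and Bao, Pan and Zhou (2012). See O'Rourke, Vu and Wang (2016) for a survey. These results are asymptotic and assume moments. Theorem \ref{Th:main} shows that at a fixed order $N\ge24$ the law of the whole eigenvector matrix always distinguishes the GOE from the other real Wigner matrices.

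Characterizations of the normal law by the uniform distribution of a normalized sample are treated in Kagan, Linnik and Rao (1973), Ch.~13. Zinger and Linnik (1964) showed that the constancy of the density at a suitable triple of points is already enough. The example of Section 3 is a relative of the non-normal variables with a Cauchy quotient found by Laha (1958). Finally, $O_{\{0\}}$ is obtained from $S\otimes S$ by changing the sign of a submatrix of order $4$. This operation is known in design theory as switching, see Orrick (2008).

\small
\bigskip\noindent{\bf References}
\begin{enumerate}
\item {\sc Anderson, G.W., Guionnet, A., Zeitouni, O.}, {\em An Introduction to Random Matrices}, Cambridge University Press (2010).
\item {\sc Bao, Z., Pan, G., Zhou, W.}, Universality for a global property of the eigenvectors of Wigner matrices. {\em arXiv} {\bf 1211.2507} (2012).
\item {\sc Benaych-Georges, F.}, Eigenvectors of Wigner matrices: universality of global fluctuations. {\em arXiv} {\bf 1104.1219} (2011).
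\item {\sc Bourgade, P., Yau, H.-T.}, The eigenvector moment flow and local quantum unique ergodicity. {\em Comm. Math. Phys.} {\bf 350} (2017), 231--278.
\item {\sc Kagan, A.M., Linnik, Yu.V., Rao, C.R.}, {\em Characterization Problems in Mathematical Statistics}, Wiley (1973).
\item {\sc Knowles, A., Yin, J.}, Eigenvector distribution of Wigner matrices. {\em Probab. Theory Related Fields} {\bf 155} (2013), 543--582.
\item {\sc Laha, R.G.}, An example of a nonnormal distribution where the quotient follows the Cauchy law. {\em Proc. Nat. Acad. Sci. USA} {\bf 44} (1958), 222--223.
\item {\sc Marcinek, J., Yau, H.-T.}, High dimensional normality of noisy eigenvectors. {\em arXiv} {\bf 2005.08425} (2020).
\item {\sc Mehta, M.L.}, {\em Random Matrices}, 3rd ed., Elsevier (2004).
\item {\sc O'Rourke, S., Vu, V., Wang, K.}, Eigenvectors of random matrices: a survey. {\em J. Combin. Theory Ser. A} {\bf 144} (2016), 361--442.
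\item {\sc Orrick, W.P.}, Switching operations for Hadamard matrices. {\em SIAM J. Discrete Math.} {\bf 22} (2008), 31--50.
\item {\sc Porter, C.E., Rosenzweig, N.}, Statistical properties of atomic and nuclear spectra. {\em Ann. Acad. Sci. Fenn. Ser. A VI} {\bf 44} (1960).
\item {\sc Silverstein, J.W.}, Describing the behavior of eigenvectors of random matrices using sequences of measures on orthogonal groups. {\em SIAM J. Math. Anal.} {\bf 12} (1981), 274--281.
\item {\sc Silverstein, J.W.}, Weak convergence of random functions defined by the eigenvectors of sample covariance matrices. {\em Ann. Probab.} {\bf 18} (1990), 1174--1194.
\item {\sc Tao, T., Vu, V.}, Random matrices: universal properties of eigenvectors. {\em Random Matrices Theory Appl.} {\bf 1} (2012), 1150001.
\item {\sc Zinger, A.A., Linnik, Yu.V.}, On a characteristic property of the normal law. {\em Theory Probab. Appl.} {\bf 9(4)} (1964), 624--626.
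\end{enumerate}
\end{document}
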